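\documentclass[11pt]{amsart}

\usepackage[a4paper,top=35mm,bottom=30mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\erf}{erf}

\title[Tangent planes at infinity for collapsed translators]{A short proof of uniqueness of tangent planes\\ at infinity for collapsed translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gama, Mart\'in and M\o{}ller proved that a complete embedded translating soliton of finite genus and finite entropy in a slab of $\R^3$ converges, as time tends to $\pm\infty$, to finitely many vertical planes. We give a short proof of their theorem. It starts from the same wing decomposition and the same classical interior estimates, but replaces the analysis of the drift Laplacian by one application of Taylor's formula and one comparison function. The comparison also shows that each lower sheet of the soliton has an error function profile.
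\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Compactness theorems give limits of a geometric flow only along sequences of times, and it is a separate problem to show that different sequences give the same limit. We consider this problem for \emph{translating solitons}, or \emph{translators}: surfaces $\Sigma\subset\R^3$ with mean curvature vector
\[
\vec H=\ee_3^\perp,
\]
so that $\Sigma+t\ee_3$ moves by mean curvature. A translator is \emph{collapsed} if it lies between two parallel vertical planes. We then choose coordinates in which the smallest such slab is $\{|x_1|\le w\}$, and call $2w$ the \emph{width}.

Our purpose is to give a short proof of the main theorem of Gama, Mart\'in and M\o{}ller \cite[Theorems A and 6.1]{GMM}. The entropy $\lambda(\Sigma)$ and the number $\omega_P(\Sigma)$ of planar wings are defined in Section \ref{sec:setup}.

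\begin{thmA}[Unique limit planes as $t\to\pm\infty$]
Let $\Sigma\subset\R^3$ be a complete, embedded, collapsed translator of width $2w$, with finite genus and finite entropy.
\begin{itemize}
\item[(1)] There are numbers $-w=a_1\le\dots\le a_{\lambda(\Sigma)}=w$ such that $\Sigma+t\ee_3$ converges to the planes $\{x_1=a_j\}$ as $t\to-\infty$.
\item[(2)] There are numbers $d_1\le\dots\le d_{l}$, where $l=\omega_P(\Sigma)/2\ge0$, such that $\Sigma+t\ee_3$ converges to the planes $\{x_1=d_i\}$ as $t\to+\infty$. Each $d_i$ has the form $(a_j+a_k)/2$.
\end{itemize}
The convergence is locally smooth, and repeated planes are counted with multiplicity.
\end{thmA}

Part (2) comes from the following statement about a single graph. Its last assertion is \cite[Proposition 4.17]{GMM}; our argument gives the whole profile at no extra cost.

\begin{thmB}[Profile of a lower sheet]
Let $u$ be a bounded smooth function on $\{x_3\le0\}\subset\R^2$ whose graph $\{x_1=u(x_2,x_3)\}$ is a translator. Suppose that $u(x_2,0)\to c_\pm$ as $x_2\to\pm\infty$, and put
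\[
E(y):=\frac{c_++c_-}{2}+\frac{c_+-c_-}{2}\,\erf\Big(\frac y2\Big).
\]
Then $u(Ry,-R^2)\to E(y)$ as $R\to\infty$, uniformly in $y\in\R$. In particular, $u(x_2,x_3)\to(c_++c_-)/2$ as $x_3\to-\infty$, for each $x_2$.
\end{thmB}

\subsection{Proof ideas}
As in \cite{GMM}, we cover the relevant parts of $\Sigma$ by bounded graphs $x_1=u(x_2,x_3)$, and take limits first upwards, then sideways, and finally downwards. There are two analytic steps, and both become elementary.

The upward and sideways limits need an integrable bound for $\partial_3u$. In \cite[Section 3]{GMM} this comes from a gradient estimate for the inhomogeneous drift Laplacian, which is bootstrapped to a bound $\rho^{-1}$ for the gradient and then to a bound $\rho^{-2}$ for the Hessian, where $\rho$ is the distance to the boundary. We observe that the classical bound $|\nabla^3u|\le C\rho^{-2}$ is already enough. Since $u$ is bounded, Taylor's formula turns it into $|\Hess u|\le C\rho^{-4/3}$. The equation then gives the same bound for $\partial_3u$, and $4/3>1$.

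For the downward limit, the argument of \cite[Section 4]{GMM} solves a linear Dirichlet problem and represents the solution by Duffin's kernel for the Yukawa equation \cite{Duffin}. It then compares that kernel with the heat kernel through Bessel function asymptotics, applies a stabilization theorem \cite{DZ}, and controls the nonlinear remainder by the improved decay estimates, an exponential integral barrier and a Phragm\'en--Lindel\"of principle. We instead compare $u$ directly with a stretched solution of the one-dimensional heat equation. At a point of contact the nonlinear term is evaluated on the comparison function, where scaling makes it negligible. This step needs no derivative estimate for $u$ at all.

\subsection{Overview of earlier work}
Examples of collapsed translators include the tilted grim reaper cylinders, the $\Delta$-wings \cite{HIMW}, the pitchforks \cite{HMW-S} and the annuloids \cite{HMW-A}. After Chini's work on low entropy \cite{Chini}, Gama, Mart\'in and M\o{}ller \cite{entropy} decomposed every translator as in Theorem A into wings, and showed that $\Sigma+t\ee_3$ converges to planes along subsequences. Independence of the subsequence was proved only in \cite{GMM}. It is a global fact, since a bounded translating graph over a lower half-plane can oscillate forever \cite[Theorem 5.1]{GMM}. The estimates of \cite{GMM} have since been applied in \cite{GMM-planar} to translators with only planar wings.

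We import Theorem \ref{thm:wings}, from \cite{entropy,Chini}, and Theorem \ref{thm:classical}, from \cite{ES,EH}. Both are also inputs to \cite{GMM}. We use no result of \cite{GMM}, but several ideas come from there: the order of the three limits, the sausage-shaped domains, the integration of $\partial_3u$ in wedges and slanted half-planes, and the role of $-x_3$ as time for a heat equation. Interpolation by Taylor's formula goes back to Landau \cite{Landau}, and interpolation is used one order lower, for the gradient, in \cite{GMM-planar}. Our comparison argument is of the kind familiar from the stability theory of viscosity solutions \cite{CIL}. For graphical curve shortening flow, closeness to the heat flow was proved by Nara and Taniguchi \cite{NT}. We do not address the sharp decay rates or the other main results of \cite{GMM}.

\subsection{Outline of the paper}
Section \ref{sec:setup} produces the graphs. Section \ref{sec:estimate} contains the decay estimate, and Section \ref{sec:limits} the limits for a single graph, including Theorem B. These are put together in Section \ref{sec:uniqueness} to prove Theorem A.

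\section{Geometric setup and preliminaries}\label{sec:setup}

\subsection{Translating solitons of finite entropy}
The entropy of a surface is
\[
\lambda(\Sigma):=\sup_{x_0\in\R^3,\,\sigma>0}F_{x_0,\sigma}[\Sigma],\qquad F_{x_0,\sigma}[\Sigma]:=\frac1{4\pi\sigma}\int_\Sigma e^{-|x-x_0|^2/4\sigma}.
\]
From now on $\Sigma$ is as in Theorem A, with unit normal $\nu$. As in \cite{GMM} we take it to be connected; see Remark \ref{rem:components} for the general case. We also assume $w>0$, since otherwise $\Sigma$ is a plane.

A \emph{graph} over an open set $\Omega$ of the $(x_2,x_3)$-plane means a surface $\{x_1=u(x_2,x_3)\}$ with $u\in C^\infty(\Omega)$. Locally smooth convergence to $N$ planes means that over each disk the surfaces eventually consist of $N$ disjoint graphs, whose functions converge smoothly to constants.

\begin{thm}[Wings and subsequential limits \cite{entropy,Chini}]\label{thm:wings}
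The surface $\Sigma$ is properly embedded and has the following properties.
\begin{itemize}
\item[(a)] \textup{\cite[Section 4, Propositions 7.4 and 7.7]{entropy}} For all large $r$, the set $\Sigma\cap\{|x_2|>r\}$ has finitely many components, called wings. A wing $W\subset\{\pm x_2>r\}$ is of one of two types.
\begin{itemize}
\item Planar: $W$ is a graph over $\{\pm x_2>r\}$. The number of planar wings is denoted by $\omega_P(\Sigma)$.
\item Grim reaper type: $f_W(y):=\min\{x_3: x\in W,\ x_2=y\}$ exists and is continuous for $\pm y>r$, and $W\cap\{x_3>f_W(x_2)\}$ is a union of two graphs.
\end{itemize}
\item[(b)] \textup{\cite[Proposition 6.1, Corollary 8.5]{entropy}} Every sequence $t_k\to-\infty$ (respectively $+\infty$) has a subsequence along which $\Sigma+t_k\ee_3$ converges locally smoothly to $\lambda(\Sigma)$ (respectively $\omega_P(\Sigma)/2$) planes parallel to $\{x_1=0\}$, counted with multiplicity. The planes are allowed to depend on the subsequence.
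\item[(c)] \textup{\cite[Corollary 11]{Chini}} For each sign, there is a sequence of points of $\Sigma\cap\{x_2=0\}$ along which $x_3\to+\infty$ and $x_1\to\pm w$.
\end{itemize}
\end{thm}

\begin{rem}
The limits in (b) come from White's compactness theorem \cite{White}, which in general lets smooth convergence fail on a discrete set. For completeness we recall why that set is empty here. Suppose $q$ belongs to it, let $B$ be a small ball about $q$, and take $r$ so large that $\overline B\subset\{|x_2|<r\}$. For large $k$, the set $(\Sigma+t_k\ee_3)\cap\partial B$ consists of circles. Lifting a fixed path in the limit plane joins each circle to a wing outside $B$. Components of $(\Sigma+t_k\ee_3)\cap B$ with a single boundary circle converge with multiplicity one, hence smoothly. So for infinitely many $k$ some component has at least two boundary circles, and such a circle is joined to a wing from both of its sides. Choosing $n$ of these $t_k$ far apart gives $n$ disjoint circles in $\Sigma$ such that every component of their complement contains a wing. There are at least $n+1-\genus(\Sigma)$ such components, which is impossible for large $n$.
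\end{rem}

\subsection{Wings of grim reaper type}
Fix $r$ as in (a). We need to know that the functions $f_W$ grow at most linearly. Slope bounds of this kind are known \cite{entropy,HMW-A}, but the one we need has a quick proof.

\begin{lem}\label{lem:slope}
For each wing $W$ of grim reaper type there is a constant $C$ such that $f_W(y)\le C|y|$ whenever $|y|\ge r+1$ and $f_W(y)$ is defined.
\end{lem}

\begin{proof}
By symmetry let $W\subset\{x_2>r\}$. Put $y_0=r+1$. It suffices to bound the slope $\mu:=(f_W(y)-f_W(y_0))/(y-y_0)$ from above for $y>y_0+1$, and we may assume $\mu\ge2w$. The function
\[
G:=x_3-\mu(x_2-y_0)-x_1^2
\]
is proper and bounded below on $W\cap\{y_0\le x_2\le y\}$, so it attains its minimum there. At a critical point of $G|_\Sigma$ the vector $DG=(-2x_1,-\mu,1)$ is normal to $\Sigma$. Hence $\langle DG,\vec H\rangle=\langle DG,\ee_3\rangle=1$ and $\langle\nu,\ee_1\rangle^2<1/2$, so that
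\[
\Delta_\Sigma G=1-2\big(1-\langle\nu,\ee_1\rangle^2\big)<0 .
\]
The minimum is therefore attained where $x_2\in\{y_0,y\}$, and there $G\ge f_W(y_0)-w^2$. Evaluating $G$ at a lowest point of $W\cap\{x_2=y_0+1\}$ gives $\mu\le f_W(y_0+1)-f_W(y_0)+w^2$.
\end{proof}

\subsection{Graphs going up and graphs going down}
For $m,s>0$ consider the wedge and the half-strip
\[
V:=\{x_3>m|x_2|+s\},\qquad D:=\{|x_2|<r+1,\ x_3<-s\}.
\]

\begin{prop}\label{prop:graphs}
If $m$ and $s$ are large, the following hold.
\begin{itemize}
\item[(1)] Over $V$, the surface $\Sigma$ consists of the graphs of functions $\xi_1<\dots<\xi_{\lambda(\Sigma)}$. Each planar wing in $\{\pm x_2>r\}$ forms, together with one of them, a graph over $V\cup\{\pm x_2>r\}$.
\item[(2)] Over $D$, the surface $\Sigma$ consists of the graphs of functions $\kappa_1<\dots<\kappa_l$, where $l=\omega_P(\Sigma)/2$. Each of them forms, together with two planar wings, a graph over $D\cup\{|x_2|>r\}$.
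\end{itemize}
\end{prop}

\begin{proof}
The projection $\Pi:\Sigma\to\R^2$, $\Pi(x)=(x_2,x_3)$, is proper, and it is a local diffeomorphism away from $Z:=\{\langle\nu,\ee_1\rangle=0\}$. By (b), the set $Z\cap\{|x_2|\le r+1\}$ is bounded. By (a), every other point of $Z$ satisfies $x_3=f_W(x_2)$ for some wing $W$ of grim reaper type. So by Lemma \ref{lem:slope}, both $V$ and $D$ miss $\Pi(Z)$ when $m$ and $s$ are large. Over these two convex sets $\Pi$ is then a finite covering, hence a trivial one. The numbers of sheets are given by (b).

The part of a planar wing over $V\cap\{\pm x_2>r\}$ is connected, so it lies in a single sheet over $V$. This proves (1). Likewise, the graph of $\kappa_i$ over $D\cap\{\pm x_2>r\}$ lies in a single wing. That wing has slices $\{x_2=y\}$ on which $x_3$ is unbounded below, so it is planar. This proves (2).
\end{proof}

\section{An a priori derivative decay estimate}\label{sec:estimate}

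\subsection{The equation for horizontal graphs}
The graph of $u(x_2,x_3)$ is a translator exactly when
\begin{equation}\label{TSE}
\Q[u]:=\sum_{i,j=2}^3g^{ij}(\nabla u)\,\partial_{ij}u+\partial_3u=0,\qquad g^{ij}(\zeta):=\delta_{ij}-\frac{\zeta_i\zeta_j}{1+|\zeta|^2}.
\end{equation}
The eigenvalues of $(g^{ij})$ lie in $(0,1]$, and $-u$ is a solution whenever $u$ is.

The next statement combines the interior gradient estimate for graphical mean curvature flow \cite[Corollary 5.3]{ES} with the interior estimates for the second fundamental form and its first derivative \cite[Section 3]{EH}, \cite[Propositions 3.21 and 3.22]{Ecker}.

\begin{thm}[Classical interior estimates \cite{ES,EH}]\label{thm:classical}
Let $B_1\subset\R^2$ be the unit disk. There is a universal constant $C_0$ such that every smooth solution $v:B_1\times(-1,0]\to[-1,1]$ of $\partial_tv=\sum g^{ij}(\nabla v)\partial_{ij}v$ satisfies $|\nabla^3v(\cdot,0)|\le C_0$ on $B_{1/2}$.
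\end{thm}

\subsection{Integrable decay from Taylor's formula}
Following \cite{GMM}, we work on the sausages $S_\rho(p):=\bigcup_{0\le t<\rho^2}B_\rho(p+t\ee_3)\subset\R^2$. We write $|\Hess u|$ for the operator norm.

\begin{lem}[Decay on sausages]\label{lem:decay}
Let $u$ solve \eqref{TSE} on $S_\rho(p)$, with $|u|\le w$ and $\rho\ge\max\{1,w\}$. Then, for a constant $K$ depending only on $w$,
\[
|\partial_3u|(p)\le2\,|\Hess u|(p)\le K\rho^{-4/3}.
\]
\end{lem}

\begin{proof}
The first inequality is immediate from \eqref{TSE}. For the second, Theorem \ref{thm:classical} applies to $v(q,t):=\rho^{-1}u(p+\rho q-\rho^2t\ee_3)$ and gives $|\nabla^3u|\le C_0\rho^{-2}$ on $B_{\rho/2}(p)$. If $e$ is a unit vector and $0<\delta<\rho/2$, then Taylor's formula gives
\[
\big|u(p+\delta e)+u(p-\delta e)-2u(p)-\delta^2\Hess u(p)(e,e)\big|\le\tfrac13C_0\,\delta^3\rho^{-2}.
\]
Hence $|\Hess u|(p)\le4w\delta^{-2}+\frac13C_0\,\delta\rho^{-2}$. Now take $\delta=\frac13\rho^{2/3}$.
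\end{proof}

\section{Limits at infinity for horizontal graphs}\label{sec:limits}

\subsection{Upward and sideways limits}
One statement covers both wedges and slanted half-planes.

\begin{prop}[Limits over Lipschitz epigraphs]\label{prop:up}
Let $\varphi:\R\to\R$ be Lipschitz, put $\ell:=x_3-\varphi(x_2)$, and let $u$ be a bounded solution of \eqref{TSE} on $\{\ell>0\}$. Then there is a constant $c$ such that $u=c+O(\ell^{-1/3})$ uniformly as $\ell\to\infty$.
\end{prop}

\begin{proof}
Let $m$ be a Lipschitz constant for $\varphi$. The function $\ell$ is $(1+m)$-Lipschitz and increasing in $x_3$, so $S_\rho(p)\subset\{\ell>0\}$ for $\rho=\ell(p)/(1+m)$. By Lemma \ref{lem:decay}, both $\partial_3u$ and $\Hess u$ are $O(\ell^{-4/3})$. Integrating in $x_3$, we find that $c(x_2):=\lim_{x_3\to+\infty}u(x_2,x_3)$ exists for every $x_2\in\R$, and that $u=c(x_2)+O(\ell^{-1/3})$. Since $\partial_{22}u(\cdot,x_3)\to0$ locally uniformly as $x_3\to+\infty$, the function $c$ is affine. It is also bounded, hence constant.
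\end{proof}

\subsection{Downward limits}

\begin{proof}[Proof of Theorem B]
Let $|u|\le w$ and fix $\varepsilon>0$. Choose a smooth function $h_0:\R\to[-w,w]$ such that
\[
h_0=w\ \text{ near }0,\qquad h_0(y)\ge c_\pm\ \text{ for }\pm y\ge0,\qquad h_0(y)=c_\pm\ \text{ for }\pm y\ge\varepsilon .
\]
Let $h(y,\tau)$ be the convolution of $h_0$ with the heat kernel, so that $h_\tau=h_{yy}$ and $|h|\le w$. Each derivative of $h$ is bounded on $\R\times[0,\infty)$, because each derivative of $h_0$ is bounded. The same convolution takes the step function with values $c_\pm$ to $E$ at time $1$. As $h_0$ differs from this step function only on $[-\varepsilon,\varepsilon]$,
\begin{equation}\label{eq:heat}
|h(\cdot,1)-E|\le\frac{2w\cdot2\varepsilon}{\sqrt{4\pi}}\le2w\varepsilon .
\end{equation}
For $y_0\in\R$ and $R\ge1$, define
\[
\psi(y,\tau):=h(y,\tau)+\varepsilon\big(1+(y-y_0)^2+3\tau\big),\qquad b(x_2,x_3):=\psi\Big(\frac{x_2}R,-\frac{x_3}{R^2}\Big).
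\]
Note that $\psi_{yy}-\psi_\tau=-\varepsilon$. We claim that $u\le b$ on $\{x_3\le0\}$ once $R$ is large, independently of $y_0$.

On the boundary, choose $N$ with $u(x_2,0)\le c_\pm+\varepsilon$ for $\pm x_2\ge N$, and take $R$ so large that $h_0=w$ on $[-N/R,N/R]$. Then $u(x_2,0)\le h_0(x_2/R)+\varepsilon\le b(x_2,0)$ for all $x_2$.

Suppose that $u>b$ somewhere. Since $b\to+\infty$ at infinity, $u-b$ has a positive maximum at an interior point $p$. There $\nabla u=\nabla b$ and $\Hess u\le\Hess b$, so
\begin{equation}\label{eq:contact}
\Q[b](p)\ge\Q[u](p)=0 .
\end{equation}
On the other hand, $b(p)<w$ forces $\varepsilon(y-y_0)^2\le2w$ at the corresponding point $(y,\tau)$. The first and second derivatives of $\psi$ at that point are therefore bounded independently of $R$ and $y_0$. Thus at $p$ we have $\nabla b=O(R^{-1})$, $\Hess b=O(R^{-2})$ and $\partial_{33}b=O(R^{-4})$, and so
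\[
\Q[b]=(\partial_{22}b+\partial_3b)+\partial_{33}b-\frac{\Hess b(\nabla b,\nabla b)}{1+|\nabla b|^2}=-\varepsilon R^{-2}+O(R^{-4}).
\]
For large $R$ this contradicts \eqref{eq:contact}, which proves the claim.

Evaluating the claim at $(Ry_0,-R^2)$ and using \eqref{eq:heat}, we obtain
\[
u(Ry_0,-R^2)\le h(y_0,1)+4\varepsilon\le E(y_0)+(2w+4)\varepsilon
\]
for all large $R$ and all $y_0$. The same argument for $-u$ gives the matching lower bound. Since $\varepsilon$ was arbitrary, the uniform convergence follows. The last assertion is the case $y=x_2/R$.
\end{proof}

\section{Uniqueness of tangent planes at infinite times}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:graphs}, the surface $\Sigma+t\ee_3$ meets the $x_1$-axis at the points $\xi_j(0,-t)$ when $t\ll0$, and at the points $\kappa_i(0,-t)$ when $t\gg0$. It suffices to show that these numbers converge. Indeed, their limits then determine the planes and multiplicities of every subsequential limit in Theorem \ref{thm:wings}(b), so the whole family converges locally smoothly.

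\smallskip
\noindent\emph{Upwards.} Proposition \ref{prop:up}, applied on $V$, shows that $a_j:=\lim_{x_3\to+\infty}\xi_j(0,x_3)$ exists. By Theorem \ref{thm:wings}(c), $a_1=-w$ and $a_{\lambda(\Sigma)}=w$. This proves (1).

\smallskip
\noindent\emph{Sideways.} Let a planar wing be the graph of $u$ over $\{\pm x_2>r\}$. By Proposition \ref{prop:graphs}(1), some $\xi_j$ extends $u$ to $V\cup\{\pm x_2>r\}$. This set contains the slanted half-plane
\[
\{x_3\pm mx_2>s+2mr\}.
\]
By Proposition \ref{prop:up}, $u$ tends to a constant as $x_3\pm mx_2\to+\infty$. Moving up the $x_3$-axis shows that the constant is $a_j$. In particular, $u(x_2,x_3)\to a_j$ as $x_2\to\pm\infty$, for each fixed $x_3$.

\smallskip
\noindent\emph{Downwards.} By Proposition \ref{prop:graphs}(2), two planar wings extend $\kappa_i$ to a bounded solution of \eqref{TSE} on $\{x_3\le-s-1\}$. By the previous step, its boundary values have limits $a_j$ and $a_k$ at the two ends of the boundary line. After a vertical translation, Theorem B gives
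\[
d_i:=\lim_{x_3\to-\infty}\kappa_i(0,x_3)=\frac{a_j+a_k}2 .
\]
This proves (2).
\end{proof}

\begin{rem}\label{rem:components}
If $\Sigma$ is disconnected, apply the above to its components $\Sigma_\alpha$. For any finite family of them, part (1) gives
\[
\lambda(\Sigma)\ge\limsup_{\sigma\to\infty}\,\liminf_{t\to-\infty}F_{0,\sigma}[\Sigma+t\ee_3]\ge\sum_\alpha\lambda(\Sigma_\alpha).
\]
Since each $\lambda(\Sigma_\alpha)\ge1$, there are finitely many components. Entropy is subadditive, so $\lambda(\Sigma)=\sum_\alpha\lambda(\Sigma_\alpha)$, and Theorem A holds for $\Sigma$ as well.
\end{rem}

\end{document}
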